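\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Op}{\mathrm{Op}}
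\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sym}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{des}[thm]{Desideratum}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Local theta correspondence and Langlands parameters in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe and Gan determined the theta lifts of tempered representations in terms of Langlands parameters, for symplectic-orthogonal and unitary dual pairs over a nonarchimedean local field of characteristic $0$. We remove the hypothesis on the characteristic; characteristic $2$ is allowed. The main step is to show that, at any fixed level, the Weil representation is the same Hecke bimodule over sufficiently close local fields. This also carries the small, big and higher theta lifts of all irreducible representations over to positive characteristic.
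\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The local theta correspondence passes from representations of one classical group to those of another. Over finite extensions of $\mathbb{Q}_p$ it is now known explicitly. This paper is about the other nonarchimedean local fields, the fields $\mathbb{F}_q((t))$. We begin informally; the definitions are in \S\S\ref{s.theta}--\ref{s.LLC}.

Let $F$ be a nonarchimedean local field, and let $E$ be $F$ or a separable quadratic extension of $F$. A $-\epsilon$-Hermitian space $W$ and an $\epsilon$-Hermitian space $V$ over $E$ give a dual pair $G\times H$ with a Weil representation $\omega$. An irreducible representation $\pi$ of $G$ has a big theta lift $\Theta(\pi)=(\omega\otimes\pi^\vee)_G$, whose cosocle is the small theta lift $\theta(\pi)$. Following Atobe and Gan \cite{AG}, one asks:
\vskip 5pt
\noindent{\bf Problem A:} For which $V$ is $\theta(\pi)$ nonzero?
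\vskip 5pt
\noindent{\bf Problem B:} When it is nonzero, which representation is it?
\vskip 5pt
In characteristic $0$, both problems were solved for tempered $\pi$ in \cite{AG}, in terms of the $L$-parameter $(\phi,\eta)$ of $\pi$. Baki\'c and Hanzer \cite{BH} then solved them for all $\pi$, again in characteristic $0$. Our main result is the following.

\begin{thm}\label{i1}
The solution of Problems A and B given in \cite[Theorems 4.1, 4.3 and 4.5]{AG} is valid over every nonarchimedean local field.
\end{thm}

The formulas are written out in \S\ref{s.main}. Like \cite{AG}, we take as given the local Langlands correspondence (LLC) for classical groups \emph{in characteristic $0$}, in the form of Desideratum \ref{des}. We assume nothing in positive characteristic: the parametrization needed there is constructed in Appendix \ref{a.LLC}.

Here is what the theorem says for discrete series of $\Sp_{2n}(F)$. The two Witt towers of even-dimensional quadratic spaces with discriminant character $\chi$ are labelled by a sign. Let $S_r$ be the $r$-dimensional irreducible representation of $\SL_2(\C)$, and let $e_r$ be the element of the component group attached to a summand $\chi S_r$ of $\phi$.

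\begin{thm}
Let $F$ have any characteristic, and let $\pi$ be a discrete series representation of $\Sp_{2n}(F)$ with $L$-parameter $(\phi,\eta)$. Let $l(\pi)$ be the largest odd $l$ such that $\phi\supset\chi S_1+\chi S_3+\dots+\chi S_l$ and the signs $\eta(e_1),\eta(e_3),\dots,\eta(e_l)$ alternate. Put $l(\pi)=-1$ if $\phi\not\supset\chi$.
\begin{enumerate}
\item In the two towers, $\pi$ first occurs in dimensions $2n+1-l(\pi)$ and $2n+3+l(\pi)$. If these differ, the smaller one belongs to the tower of sign $\eta(e_1)$.
\item In that tower, the lift to dimension $2n+1-l$, for odd $0<l\le l(\pi)$, lies in the $L$-packet of $\phi\chi-S_l$.
\item The first lift to the other tower (to either tower if $l(\pi)=-1$) lies in the $L$-packet of $\phi\chi+S_{l(\pi)+2}$.
\end{enumerate}
\end{thm}

We deduce Theorem \ref{i1} from a comparison which involves neither temperedness nor the LLC, and which is unconditional.

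\begin{thm}\label{i3}
Let $F$ have positive characteristic, and fix a level. If $F'$ is a local field of characteristic $0$ sufficiently close to $F$, then the vectors of that level in the Weil representations over $F$ and over $F'$ form isometric Hecke bimodules. Consequently Kazhdan's transfer of representations commutes with $\theta$, with $\Theta$, and with all derived functors of $\Theta$.
\end{thm}

The precise form is Theorem \ref{main4}. It reduces Problems A and B for \emph{all} irreducible representations to \cite{BH}. It also extends Hanzer's irreducibility theorem for big theta lifts of discrete series \cite{Ha} to positive characteristic.

Let us describe what was known. Howe duality \cite{W1}, \cite{GT} and the conservation relation \cite{SZ} were proved in characteristic different from $2$. The proofs in \cite{AG}, however, rely on the Gross--Prasad and Prasad conjectures, and through them on endoscopy in characteristic $0$. The method of close fields is due to Deligne \cite{De} and Kazhdan \cite{Ka}. Kazhdan's isomorphism was extended to connected reductive groups by Ganapathy \cite{G2}; for metaplectic groups see Das \cite{Da}. Ganapathy and Varma \cite{GV} used the method to obtain the LLC for split classical groups when $p$ is large. A global approach to parameters over function fields is in Gan--Lomel\'i \cite{GL}. The closest model for Theorem \ref{i3} is the work of Aizenbud, Avni and Gourevitch \cite{AAG}, who transferred the Hecke modules of certain spherical varieties by means of uniform finite generation. We treat close fields as members of a convergent family, as Li-Huerta does in \cite{LH}.

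The main difficulty is uniformity. Any single identity in the Weil representation over $F$ persists over nearby fields, but this does not prevent those fields from having additional theta lifts. We exclude them by showing that the $K$-fixed vectors of $\omega$, for a congruence subgroup $K$ of $G$, are generated under $H$ by a finite-dimensional space which is independent of the field (Proposition \ref{gen}). For odd $p$, generation statements of this kind come from the lattice models of Howe and Waldspurger (\cite[Chapter 5]{MVW}, \cite{W1}), and they underlie Pan's depth preservation theorem \cite{Pa}. When $p=2$, the valuation of $2$ in the approximating fields tends to infinity, so no constant may depend on it. We use a symbol calculus which avoids division by $2$, and we cut the relevant symbol into cosets of lattices by nearest-point projection in a building. The use of convexity in buildings to decompose projectors is familiar from \cite{BKV}.

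Sections \ref{s.theta} and \ref{s.LLC} contain the background, and Section \ref{s.main} the main results. These are proved in Sections \ref{s.gen} and \ref{s.pf}. General facts on close fields are proved in Appendix \ref{a.close}, and the parametrization is constructed in Appendix \ref{a.LLC}. The logical order is Appendix \ref{a.close}, \S\ref{s.gen}, \S\S\ref{ss.coef}--\ref{ss.bimod}, Appendix \ref{a.LLC}, \S\ref{ss.end}. We do not treat quaternionic pairs, and we give no explicit bound for the closeness required in Theorem \ref{i3}.

\section{Local theta correspondence}\label{s.theta}
We use the normalizations of \cite{AG}, written so that they make sense in characteristic $2$.

\subsection{Fields}
Let $F$ have ring of integers $\oo$, uniformizer $\varpi$ and residue characteristic $p$. Fix a nontrivial additive character $\psi$. Let $E$ be $F$ or a separable quadratic extension, with conjugation $x\mapsto\bar x$, trace $\tr=\tr_{E/F}$, integers $\oo_E$, uniformizer $\varpi_E$, valuation $v_E$ and residue cardinality $q_E$. Put $\psi_E=\psi\circ\tr$. If $E\ne F$, fix $\delta\in E^\times$ of trace $0$ and put $\psi^\delta(x)=\psi(\tr(\delta x))$. This is the character $\psi_2^E$ of \cite{AG}.

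\subsection{Spaces and groups}
If $E=F$, a $(-1)$-Hermitian space is a symplectic space, and a $(+1)$-Hermitian space is a space with a quadratic form $Q$ whose polar form $\pair{x,y}=Q(x+y)-Q(x)-Q(y)$ is nondegenerate. If $E\neq F$, the terms have their usual meaning; in characteristic $2$ the sign is kept as a label.

Let $W$ be $-\epsilon$-Hermitian of dimension $n$, and let $V$ be $\epsilon$-Hermitian of dimension $m$. Put $\epsilon_0=\epsilon$ if $E=F$ and $\epsilon_0=0$ otherwise. Put
\[
l=n-m+\epsilon_0,\qquad \kappa\in\{1,2\},\quad \kappa\equiv l \bmod 2.
\]
Let $G=G(W)$ be the isometry group of $W$, except that $G=\Mp(W)$ when $V$ is quadratic of odd dimension. Define $H=H(V)$ symmetrically. In characteristic $2$, quadratic spaces have even dimension and metaplectic groups do not occur. We write $\Irr(G)$ for the set of irreducible smooth representations, genuine if $G$ is metaplectic. Normalized induction is written $\tau_1\times\dots\times\tau_k\rtimes\pi_0$.

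If $E=F$, the character $\chi_V$ is trivial for symplectic $V$ and is the discriminant character for quadratic $V$. (In even dimension the latter is attached to the centre of the even Clifford algebra.) If $E\ne F$, fix a character $\chi_V$ of $E^\times$ extending $\omega_{E/F}^m$. The same applies to $\chi_W$.

The Witt tower of symplectic spaces has sign $+$. The other towers come in pairs having the same parity of dimension and, if quadratic, the same discriminant. The sign $+$ goes to the tower whose anisotropic member is $0$, the Hermitian line $x\bar y$, the skew-Hermitian line $\delta x\bar y$, a quadratic line, or the norm form of a quadratic field. The sign of a space is that of its tower.

\subsection{Weil representations}\label{ss.weil}
Put $\WW=W\otimes_EV$ and $\sym{\,,}=\tr(\pair{\,,}_W\pair{\,,}_V)$. Choose $\vt\in\End_E(W)$ with $\vt+\vt^*=1$ as follows:
\begin{itemize}
\item a scalar of trace $1$, if $E\ne F$;
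\item the projection onto a Lagrangian along another, if $W$ is symplectic;
\item an endomorphism with $\pair{\vt x,x}=Q(x)$, if $W$ is quadratic.
\end{itemize}
The form $B(x,y)=\sym{\vt x,y}$ is $H$-invariant, and $B(x,y)-B(y,x)=\sym{x,y}$. The space of $\omega$ is the unique irreducible smooth representation of the relations
\[
\rho(x)\rho(y)=\psi(B(x,y))\rho(x+y)\qquad(x,y\in\WW).
\]
It has an invariant inner product $(\,,)$. In characteristic $0$, the usual Heisenberg operators are $\rho_0(x)=\psi(\frac12B(x,x))\rho(x)$, and they satisfy $\omega(g)\rho_0(x)\omega(g)^{-1}=\rho_0(gx)$.

We could equally have chosen $\vt$ on $V$. If $E\ne F$, this changes nothing. If $E=F$, it multiplies $\rho(x)$ by $\psi(\pm b(x,x))$, where $b(w\otimes v,w'\otimes v')=\pair{\vt_Ww,w'}\pair{\vt_Vv',v}$. In particular no denominator $2$ appears.

To specify the action of $G\times H$, we may suppose that $\epsilon=+1$. For Hermitian $V$ put $Q(v)=\pair{v,v}$. If $W$ is split of dimension $2k$, the standard generators of $G$ act in the Schr\"odinger model $\Sc(V^k)$ by
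\begin{equation}\label{schr}
\begin{aligned}
\omega(m(a))\varphi(x)&=\chi_V(\det a)|\det a|_E^{m/2}\varphi(xa),\\
\omega(n(b))\varphi(x)&=\psi\Big(\sum_jb_{jj}Q(x_j)+\sum_{j<j'}\tr(b_{jj'}\pair{x_j,x_{j'}})\Big)\varphi(x),\\
\omega(w)\varphi&=\gamma\cdot\widehat\varphi .
\end{aligned}
\end{equation}
Here $\gamma$ is the usual power of the Weil index of $\psi\circ Q$. For $\Mp(W)$, the first formula has an extra genuine character made of Weil indices (see \cite{Ku}). If $E=F$, then $H$ acts through its action on $V^k$, and this defines $\omega$.

If $E\ne F$, we double, as in \cite{HKS}. The space $W^\square=W\oplus(-W)$ has the complementary Lagrangians
\begin{equation}\label{lag}
\{(x,x)\}\quad\text{and}\quad\{(\vt x,-\vt^*x)\}.
\end{equation}
The map $\varphi\otimes\varphi'\mapsto(\rho(\cdot)\varphi,\varphi')$ identifies $\omega\otimes\overline\omega$ with the corresponding Schr\"odinger model $\Sc(\WW)$ for $(W^\square,V)$. In characteristic $0$ this is the identity $\rho_0(\vt^*x)\rho_0(\vt x)=\rho(x)$. One defines $\omega(g)$ by requiring that $(g,1)$ act as $\omega(g)\otimes1$. The action of $H$ is defined in the same way using $\chi_W$, after scaling the two forms by $\delta^{\pm1}$. Lemma \ref{weilconv} shows in particular that these prescriptions define representations in every characteristic.

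\subsection{Theta lifts}
For $\pi\in\Irr(G)$ put $\Theta_j(\pi)=H_j(G,\omega\otimes\pi^\vee)$, where homology is taken in the category of smooth representations. The big theta lift is $\Theta(\pi)=\Theta_0(\pi)$, and $\theta(\pi)$ is its cosocle. In characteristic $0$, Howe duality \cite{W1}, \cite{GT} says that $\theta(\pi)$ is irreducible if $\Theta(\pi)\ne0$, and that it then determines $\pi$.

\subsection{Lattices and levels}\label{ss.lat}
Call an $\oo_E$-submodule of $W$ \emph{integral} if $Q(x)$, $\pair{x,y}$, $\pair{x,x}$ or $\delta^{-1}\pair{x,x}$ takes values in $\oo$ on it, according as $W$ is quadratic, symplectic, Hermitian or skew-Hermitian. Fix a Witt decomposition $W=\bigoplus_j(Eb_j\oplus Eb_j^*)\perp W_0$ such that the $b_j$, the $b_j^*$ and the integral vectors of the anisotropic space $W_0$ span a maximal integral lattice $\Lambda_W$. Let $K_0\subset G$ be its stabilizer. For $r\geq1$, let $K_r$ be the congruence subgroup modulo $\varpi_E^r$; in $\Mp(W)$ we take its unique lift, which exists for odd $p$. The corresponding subgroups of $H$ are $K_r^H$.

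Let $\sA$ be the free abelian group generated by (fixed lifts of) the elements $b_j\mapsto\varpi_Eb_j$, $b_j^*\mapsto\bar\varpi_E^{-1}b_j^*$. Let $\sA^+$ be its finitely generated monoid of dominant elements. We use the same notation for $\GL_k(E)$ and for products of these groups. Parabolic subgroups $P$ are understood to be defined by the Witt basis. In characteristic $0$, all maximal integral lattices are conjugate, and
\begin{equation}\label{cartan}
G=K_0\sA^+K_0=PK_0
\end{equation}
(\cite[\S\S8--9]{Sa}). We shall see that \eqref{cartan} follows in positive characteristic by taking limits.

For $r\ge1$, the group $K_r$ is normal in $K_0$ and has Iwahori factorizations. Let $\HH_r(G)$ be its Hecke algebra, and let $\Rep_r(G)$ be the category of representations generated by their $K_r$-fixed vectors. We use the following standard facts (\cite{BD}, especially 3.4 and 3.9), which hold also for full orthogonal and metaplectic groups. The algebra $\HH_r(G)$ is a finite module over a finitely generated central subalgebra. The category $\Rep_r(G)$ is a finite product of Bernstein blocks, and is equivalent to the category of $\HH_r(G)$-modules. Parabolic induction preserves the categories $\Rep_r$.

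Put $\LL=\Lambda_W\otimes\Lambda_V$. For large $R$, let $\omega^{[R]}$ be the finite-dimensional space of vectors fixed by $\rho(\varpi^R\LL)$. It is the same whether $\vt$ is chosen on $W$ or on $V$.

\subsection{Close fields}\label{ss.close}
Suppose that $F$ has characteristic $p$. An \emph{approximation} of $F$ is a sequence of local fields $F_i$ of characteristic $0$, with uniformizers $\varpi_i$ and ring isomorphisms
\[
\oo/\varpi^{d_i}\cong\oo_i/\varpi_i^{d_i},\qquad\varpi\mapsto\varpi_i,\qquad d_i\to\infty .
\]
One may take any fields with the same residue field as $F$ whose ramification indices tend to infinity. \emph{Eventually} means for all large $i$. For $x_i\in F_i$ and $x\in F$, write $x_i\to x$ if there is $a$ such that, for every $d$, the elements $\varpi_i^ax_i$ and $\varpi^ax$ are eventually integral and correspond modulo the $d$-th powers of the uniformizers. Field operations respect limits, and bounded sequences have convergent subsequences. Convergence of vectors and matrices is defined by coordinates.

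An approximation is understood to include lifts of all our data.
\begin{itemize}
\item We obtain $E_i$ by lifting the minimal polynomial of a generator of $\oo_E$ to a convergent sequence of polynomials. We choose $\delta_i\to\delta$ and $\varpi_{E_i}\to\varpi_E$.
\item We obtain $W_i$ by lifting the coefficients of the form in a basis of $\Lambda_W$, keeping the Witt decomposition, and we choose $\vt_i\to\vt$. By compactness, $W_{0,i}$ is eventually anisotropic and the lifted basis eventually spans a maximal integral lattice. We do the same for $V$.
\item We choose $\psi_i$ so that $\psi_i(x_i)=\psi(x)$ eventually whenever $x_i\to x$. If $E\ne F$, we lift $\chi_V$ and $\chi_W$ in the same sense. If $E=F$, the discriminant characters have this property automatically (see \S\ref{ss.del}).
\end{itemize}
This gives groups $G_i$, $H_i$ and representations $\omega_i$. We keep the notation $K_r$ over $F_i$. Convergence in metaplectic groups is defined in \S\ref{ss.A2}. Let $\sT_g\in\HH_r(G)$ be the bi-invariant probability measure on $K_rgK_r$. The following form of Kazhdan's theorem is proved in \S\ref{ss.A3}.

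\begin{prop}\label{kaz}
Fix $r\geq1$. Eventually there is an isomorphism of $*$-algebras $\zeta_i\colon\HH_r(G)\to\HH_r(G_i)$ with
\[
\zeta_i(\sT_{kak'})=\sT_{k_ia_ik_i'}\qquad\text{for all }k,k'\in K_0/K_r\text{ and }a\in\sA^+ .
\]
Here $k_i\to k$ and $k_i'\to k'$, and $a_i$ has the same exponents as $a$. The isomorphisms for two values of $r$ are eventually compatible.
\end{prop}

The resulting equivalence $\Rep_r(G)\to\Rep_r(G_i)$ is written $\pi\mapsto\pi_i$ and called the \emph{transfer}.

\section{Parametrization of irreducible representations}\label{s.LLC}

\subsection{Parameters}
Following \cite{AG}, we call the two parts $\phi$ and $\eta$ of an $L$-parameter its last name and its first name. A last name for $G(W)$ is a representation $\phi$ of $W_E\times\SL_2(\C)$ which is
\begin{itemize}
\item orthogonal of dimension $n+1$ and determinant $\one$, for $\Sp(W)$;
\item symplectic of dimension $n$, for $\Mp(W)$;
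\item symplectic of dimension $n-1$, for $\Oo(W)$ with $n$ odd;
\item orthogonal of dimension $n$ and determinant $\chi_W$, for $\Oo(W)$ with $n$ even;
\item conjugate self-dual of dimension $n$ and sign $(-1)^{n-1}$, for $\U(W)$.
\end{itemize}
The group $A_\phi$ is the $\Z/2\Z$-vector space with a basis indexed by the distinct irreducible summands of $\phi$ having the same type as $\phi$. For $a\in A_\phi$, let $\phi^a$ be the sum of the summands occurring in $a$. Let $z_\phi$ be the sum of the basis vectors whose summands have odd multiplicity.

An \emph{$L$-parameter for $G(W)$} is a pair $(\phi,\eta)$, where $\eta$ is a character of $A_\phi$ such that $\eta(z_\phi)$ is the sign of $W$. For $\Mp(W)$ this condition is dropped. For an odd orthogonal group, the $L$-parameter includes a further sign $\nu$. Put
\[
\Gamma(s,\phi',\phi)=\gamma(s,\phi'\otimes\phi^\vee,\psi_E)\,\gamma(-s,\phi'^\vee\otimes\phi,\psi_E^{-1}).
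\]

\begin{des}\label{des}
There is a bijection from $\Irr(G(W))$ to the set of $L$-parameters with the following properties.
\begin{enumerate}
\item $\pi$ is tempered if and only if $\phi(W_E)$ is bounded. It is square-integrable if and only if $\phi$ is a multiplicity-free sum of irreducible representations of its own type. The sign $\nu$ is $\pi(-1)$.
\item Let $\pi_0$ be tempered with $L$-parameter $(\phi_0,\eta_0)$, and let the $\tau_j$ be discrete series of general linear groups. The constituents of $\tau_1\times\dots\times\tau_k\rtimes\pi_0$ are the representations with last name $\phi_0+\sum_j(\phi_{\tau_j}+{}^c\phi_{\tau_j}^\vee)$, first name extending $\eta_0$, and the evident central sign. The same rule gives the $L$-parameter of the Langlands quotient of a standard module.
\item For $\Mp(W)$, the pair $(\phi,\eta)$ is that of the unique nonzero theta lift to a quadratic space of dimension $n+1$ and discriminant $1$.
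\item If $G$ is not metaplectic and $\tau\in\Irr(\GL_k(E))$, then the Plancherel measure $\mu(\tau|\det|_E^s\otimes\pi)$ equals
\[
\Gamma(s,\phi_\tau,\phi)\,\gamma(2s,\mathrm{R}\circ\phi_\tau,\psi)\,\gamma(-2s,\mathrm{R}\circ\phi_\tau^\vee,\psi^{-1})
\]
up to a positive constant, which can be absorbed in the Haar measures. Here $\mathrm{R}$ is the symmetric square, exterior square or Asai representation appropriate to $G$.
\item Let $G$ be symplectic, or let $W$ have odd dimension and sign $+$. Let $\pi$ be tempered and $0\neq a\in A_\phi$, with $\dim\phi^a$ even if $G$ is symplectic. Let $\tau$ have parameter $\phi^a$. Then the normalized self-intertwining operator of $\tau\rtimes\pi$ is a real scalar of sign $\eta(a)$.
\item If $G$ is not metaplectic, the doubling $\gamma$-factor $\gamma(s,\pi,\psi)$ of \cite{LR} equals $\gamma(s,\phi,\psi_E)$.
\end{enumerate}
\end{des}

The operator in (5) is recalled in \S\ref{ss.first}. In characteristic $0$ we use the parametrization of \cite[Appendix B]{AG}, which comes from \cite{Ar}, \cite{Mo}, \cite{KMSW} and \cite{GS}. Property (5) is the local intertwining relation, in the form given in \cite[\S2.4]{At}. All our statements involving $L$-parameters inherit the hypotheses of these works, as those of \cite{AG} do.

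\subsection{Positive characteristic}\label{ss.del}
Let $(F_i)$ be an approximation of $F$. For each $d$, Deligne \cite[\S\S3.5--3.7]{De} eventually identifies the quotients of $W_F$ and $W_{F_i}$ by their $d$-th upper ramification subgroups. This identification matches separable quadratic extensions with their lifts. It respects class field theory, conductors, $L$-factors and $\ep$-factors, and hence Langlands' $\lambda$-factors. Inspecting anisotropic kernels, we see that $W_i$ eventually has the same sign as $W$ and the corresponding discriminant character. Thus an $L$-parameter $(\phi,\eta)$ for $G$ eventually has a transfer $(\phi_i,\eta)$ for $G_i$, with $A_{\phi_i}=A_\phi$ and the same $\nu$. Distinct parameters have distinct transfers.

For $\tau\in\Irr(\GL_k(E))$, the parameter of $\tau_i$ is eventually $(\phi_\tau)_i$, by \cite{G1} and \cite{ABPS}. In Appendix \ref{a.LLC} we prove the analogue that we need.

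\begin{thm}\label{llc}
Let $F$ have positive characteristic. There is a unique way to attach an $L$-parameter to each $\pi\in\Irr(G(W))$ so that, for every approximation, its transfer is eventually the $L$-parameter of $\pi_i$. This is a bijection, and it satisfies Desideratum \ref{des} (1)--(5).
\end{thm}

\section{Main results}\label{s.main}
In the first three theorems, $F$ is any nonarchimedean local field, and $\pi\in\Irr(G(W))$ is tempered with $L$-parameter $(\phi,\eta)$. In characteristic $0$ they are \cite[Theorems 4.1, 4.3 and 4.5]{AG}. We write $\ep(\cdot)$ for root numbers, and $e_r\in A_\phi$ for the basis vector attached to $\chi_VS_r$.

Let $l(\pi)$ be the largest positive integer $k\equiv\kappa\bmod2$ satisfying the following conditions, and put $l(\pi)=\kappa-2$ if there is none.
\begin{itemize}
\item $\phi$ contains $\chi_VS_r$ for $r=\kappa,\kappa+2,\dots,k$, with odd multiplicity when $r<k$.
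\item $\eta(e_{r+2})=-\eta(e_r)$ for $r=\kappa,\kappa+2,\dots,k-2$.
\item If $\kappa=2$, then $\eta(e_2)=+1$ when $G$ is metaplectic and $\chi_V=\one$, and $\eta(e_2)=-1$ otherwise.
\end{itemize}
Let $\sigma$ be the sign of $V$, except that $\sigma=\nu$ when $G$ is an odd orthogonal group. We say that the tower of $V$ is \emph{going-down} for $\pi$ if either $l(\pi)=-1$ or
\[
\sigma=\begin{cases}
\eta(z_\phi+e_1)&\text{if }\kappa=1,\\
\eta(z_\phi)\ep(\phi)\ep(\phi\chi_V)\chi_V(-1)^{n/2}&\text{if $G$ is metaplectic},\\
\eta(z_\phi)\ep(\phi)&\text{if $G$ is odd orthogonal},\\
\eta(z_\phi)\ep(\phi\chi_V^{-1},\psi^\delta)&\text{if $E\ne F$ and }\kappa=2.
\end{cases}
\]
Otherwise it is \emph{going-up}. The first theorem answers Problem A.

\begin{thm}\label{main1}
In a going-down tower, $\Theta(\pi)\ne0$ if and only if $l\le l(\pi)$. In a going-up tower, $\Theta(\pi)\ne0$ if and only if $l\le-l(\pi)-2$. In these cases $\theta(\pi)$ is irreducible.
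\end{thm}

The next two answer Problem B. Let $(\theta(\phi),\theta(\eta))$ be the $L$-parameter of $\theta(\pi)$, and put $\phi^\sharp=\phi\chi_V^{-1}\chi_W$. For $k\ge0$ with $k\not\equiv l\bmod2$, and with $S_0=0$, define a character of $A_\phi$ by
\[
\xi_k(a)=\begin{cases}
\ep(\phi^a\chi_V^{-1}\otimes S_k)\,\ep(\phi^a\chi_W)\,(\chi_V\chi_W)(-1)^{\frac12\dim\phi^a}&\text{if $E=F$ and }\kappa=2,\\
\ep(\phi^a\chi_V^{-1}\otimes S_k)\,\det(\phi^a\chi_V^{-1})(-1)^{k/2}&\text{if $E=F$ and }\kappa=1,\\
\ep(\phi^a\chi_V^{-1}\otimes S_k,\psi^\delta)&\text{if }E\ne F.
\end{cases}
\]

\begin{thm}\label{main2}
Suppose that the tower is going-down and that $l\le l(\pi)$.
\begin{enumerate}
\item If $l>0$, then $\theta(\phi)=\phi^\sharp-\chi_WS_l$, and $\theta(\eta)$ is the restriction of $\eta\xi_{l-1}$.
\item If $l=0$, then $\theta(\phi)=\phi^\sharp$ and $\theta(\eta)=\eta\xi_1$.
\item If $l=-1$, then $\theta(\phi)=\phi^\sharp+\chi_W$, and $\theta(\eta)$ is the extension of $\eta$ whose value at $z_{\theta(\phi)}$ is the sign of $V$.
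\item If $l\le-2$, the $L$-parameter is obtained from that of the lift to dimension $m-2$ by adding $\chi_W|\cdot|_E^{(l+1)/2}+\chi_W|\cdot|_E^{-(l+1)/2}$ to the last name and keeping the first name.
\item If $H$ is odd orthogonal, the central sign of $\theta(\pi)$ is $\eta(z_\phi)\ep(\phi)\chi_V(-1)^{n/2}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main3}
Suppose that the tower is going-up, and put $k=l(\pi)\ge0$.
\begin{enumerate}
\item Let $l=-k-2$. If $k=0$, or if $\chi_VS_k$ has odd multiplicity in $\phi$, then $\theta(\phi)=\phi^\sharp+\chi_WS_{k+2}$. The character $\theta(\eta)$ is the extension of $\eta\xi_{k+1}$ for which $l(\theta(\pi))\ge k+2$, where $l(\theta(\pi))$ is defined with $V$ and $W$ exchanged.
\item Let $l=-k-2$. If $k>0$ and $\chi_VS_k$ has multiplicity $2h$, then
\[
\theta(\phi)=\phi^\sharp-\chi_WS_k+\chi_WS_{k+1}\otimes(|\cdot|_E^{1/2}+|\cdot|_E^{-1/2}).
\]
Write $\pi\subset(\chi_V\St_k)^{\times h}\rtimes\pi_0$ with $\pi_0$ irreducible and tempered. Then $\theta(\eta)$ is the first name of the first nonzero lift of $\pi_0$ to the same tower, which is given by (1) or by Theorem \ref{main2} (3).
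\item Theorem \ref{main2} (4) holds for $l<-k-2$, and Theorem \ref{main2} (5) holds for $l\le-k-2$.
\end{enumerate}
\end{thm}

The fourth theorem is independent of the LLC.

\begin{thm}\label{main4}
Let $F$ have positive characteristic. Fix an approximation and an integer $r\ge1$. There is $r'\geq r$ such that the following statements hold for all large $i$.
\begin{enumerate}
\item There is a bijective isometry $\omega^{K_r\times K_r^H}\to\omega_i^{K_r\times K_r^H}$ which is equivariant for $\zeta_i\colon\HH_r(G\times H)\to\HH_r(G_i\times H_i)$.
\item We have $\omega^{K_r}\in\Rep_{r'}(H)$ and $\omega_i^{K_r}\in\Rep_{r'}(H_i)$.
\item For all $\pi\in\Irr(G)$ lying in $\Rep_r(G)$ and all $j\ge0$, we have $\Theta_j(\pi)\in\Rep_{r'}(H)$, and
\[
\Theta_j(\pi)_i\cong\Theta_j(\pi_i),\qquad\theta(\pi)_i\cong\theta(\pi_i).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $F$ have positive characteristic, and let $\pi\in\Irr(G)$ be arbitrary, with $L$-parameter $(\phi,\eta)$.
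\begin{enumerate}
\item The lift $\theta(\pi)$ is nonzero if and only if the representation of $G_i$ with $L$-parameter $(\phi_i,\eta)$ eventually has a nonzero lift. In that case, the $L$-parameter of $\theta(\pi)$ is the unique one whose transfer is eventually the $L$-parameter of this lift. The latter is computed in \cite{BH}.
\item The representations $\Theta(\pi)$ and $\Theta(\pi_i)$ eventually have isomorphic lattices of subrepresentations.
\end{enumerate}
\end{cor}

For example, Hanzer \cite{Ha} proved that for symplectic--even orthogonal pairs in characteristic $0$, the big theta lift of a discrete series representation is zero or irreducible. By (2) and Lemma \ref{reps} (1), the same is true in every characteristic.

\section{Uniform generation of the Weil representation}\label{s.gen}
In this section we work over $F_i$, for large $i$, and drop the index $i$. Thus the characteristic is $0$. All constants $c,c_0,c_1,\dots$ are positive integers \emph{independent of $i$}.

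\subsection{A convex set of norms}
An additive norm on $V$ is a function of the form $\alpha(\sum x_ju_j)=\min_j(v_E(x_j)+t_j)$, for a basis $(u_j)$ and real numbers $t_j$. The basis is said to split $\alpha$. The norms form the extended building of $\GL(V)$ (see \cite{BT}). Any two norms are split by a common basis. The Euclidean distance in the coordinates $t_j$ defines a complete CAT(0) metric $d$, whose geodesics are linear in these coordinates. For $x\ne0$, the function $\alpha\mapsto\alpha(x)$ is concave and $1$-Lipschitz. Let $\alpha_0$ be the norm defined by a basis of $\Lambda_V$ with all $t_j=0$.

\begin{lem}\label{norms}
There is a closed convex $H$-stable set of norms $\CC$, containing $\alpha_0$, with the following property. For each $\alpha\in\CC$ there is $h\in H$ such that $|\alpha(x)-\alpha_0(h^{-1}x)|\le c$ for all $x\ne0$.
\end{lem}

\begin{proof}
Put $\vol(\alpha)=\sum t_j-v_E(\det(u_j))$, where the determinant is taken relative to a basis of $\Lambda_V$. This is independent of the splitting basis, $H$-invariant, and affine on geodesics. Let $\CC$ consist of the norms with $\vol(\alpha)=0$ and
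\[
v_E(\pair{x,y})\ge\alpha(x)+\alpha(y)-c_0\qquad(x,y\in V).
\]
If $V$ is quadratic, we also require $v_E(Q(x))\ge2\alpha(x)-c_0$. We choose $c_0$ so that $\alpha_0\in\CC$. These inequalities can be tested on a splitting basis, where they are linear in the $t_j$. Hence $\CC$ is convex. It is clearly closed and $H$-stable.

For a suitable $c_1$, the lattice $L=\{x\mid\alpha(x)\ge c_1\}$ is integral for all $\alpha\in\CC$. So it lies in a maximal integral lattice $h\Lambda_V$. Since $\vol(\alpha)=0$, the length of $h\Lambda_V/L$ is at most $m(c_1+1)$. Thus $\varpi_E^{m(c_1+1)}h\Lambda_V\subset L\subset h\Lambda_V$, which gives the bound.
\end{proof}

For a nonempty closed convex subset $C\subset\CC$, let $\mathrm{pr}(C)$ be its point nearest to $\alpha_0$. A local minimum of a convex function is a global minimum. Hence, for two such subsets,
\begin{equation}\label{local}
\text{if $C'$ agrees with $C$ near $\mathrm{pr}(C)$, then }\mathrm{pr}(C')=\mathrm{pr}(C).
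\end{equation}

\subsection{The symbol of a congruence subgroup}
Put $\psi_x(w)=\psi(\sym{w,x})$. For $\varphi,\varphi'\in\omega$, define $\mathcal{W}_{\varphi,\varphi'}\in\Sc(\WW)$ by
\[
(\rho(x)\varphi,\varphi')=\int_\WW\mathcal{W}_{\varphi,\varphi'}(w)\psi_x(w)\,dw .
\]
A locally constant function $a$ on $\WW$ defines the sesquilinear form $\Op(a)(\varphi,\varphi')=\int a\,\mathcal{W}_{\varphi,\varphi'}$. We have
\begin{equation}\label{rules}
\begin{aligned}
\Op(a)(\rho(y)\varphi,\varphi')&=\Op\big(\psi_y\cdot a(\,\cdot-\vt^*y)\big)(\varphi,\varphi'),\\
\Op(a)(\varphi,\rho(y)^{-1}\varphi')&=\Op\big(\psi_y\cdot a(\,\cdot+\vt y)\big)(\varphi,\varphi').
\end{aligned}
\end{equation}
Indeed, for $a=\psi_x$ these are the defining relations of $\rho$, and on a compact set any $a$ is a finite linear combination of the $\psi_x$.

Let $\kk$ be the $\oo$-lattice of all $X\in\End_E(W)$ with $X^*=-X$ and $\pair{X\Lambda_W,\Lambda_W}\subset\oo_E$. Put $q_X(w)=\frac12\sym{Xw,w}$. Write $w=\sum w_j\otimes v_j$, where $(w_j)$ is our basis of $\Lambda_W$, and put $x_{jk}=\pair{Xw_j,w_k}$. Then
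\[
q_X(w)=\sum_j\tfrac12\tr(x_{jj}\pair{v_j,v_j})+\sum_{j<k}\tr(x_{jk}\pair{v_j,v_k}).
\]
The $j$-th diagonal term is $x_{jj}Q(v_j)$ if $V$ is quadratic, $0$ if $V$ is symplectic, and $x_{jj}\pair{v_j,v_j}$ if $E\ne F$. So the forms $q_X$, for $X\in\kk$, are $H$-invariant and have uniformly bounded coefficients, even when $p=2$. Put
\[
\Omega=\{w\in\WW\mid\psi(q_X(w))=1\text{ for all }X\in\kk\}.
\]
The matrix $(x_{jk})$ runs over all integral $\epsilon$-Hermitian matrices. Hence, for $w\in\Omega$, the vectors $\varpi^cv_j$ span an integral module, and so lie in a maximal integral lattice. That is,
\begin{equation}\label{omega}
\Omega\subset H\cdot\varpi^{-c}\LL .
\end{equation}

\begin{lem}\label{symbol}
Fix $r$. For all $t$ larger than a constant, all $\varphi\in\omega^{K_r}$ and all $\varphi'\in\omega$, we have
\[
(\varphi,\varphi')=\Op(1_{\varpi^{-t}\Omega})(\varphi,\varphi').
\]
\end{lem}

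\begin{proof}
For $X\in\varpi^{2t}\kk$ put
\[
a_X=\psi\circ q_X,\qquad g_X=(1-X\vt)^{-1}(1+X\vt^*).
\]
Since $\vt+\vt^*=1$, we have $(1+X\vt^*)(1-\vt X)=(1-X\vt)(1+\vt^*X)$. This says that $g_X$ is an isometry. It lies in $K_{2t-c}$, and we regard it as an element of that subgroup of $G$.

Let $\varphi_0$ be the transfer (\S\ref{ss.A2}) of a fixed unit vector. Then $\mathcal{W}_{\varphi_0,\varphi_0}$ has uniformly bounded support, and by Lemma \ref{weilconv} some fixed $K_{r_0}$ fixes $\varphi_0$. So for large $t$,
\begin{equation}\label{test}
\Op(a_X)(\varphi_0,\varphi_0)=1=(\omega(g_X)\varphi_0,\varphi_0).
\end{equation}
We have $a_X(w+z)=a_X(w)a_X(z)\psi_{-Xz}(w)$. By \eqref{rules},
\begin{align*}
\Op(a_X)(\rho(y)\varphi,\varphi')&=a_X(\vt^*y)\,\Op(a_X\psi_{(1+X\vt^*)y})(\varphi,\varphi'),\\
\Op(a_X)(\varphi,\rho(y')^{-1}\varphi')&=a_X(\vt y')\,\Op(a_X\psi_{(1-X\vt)y'})(\varphi,\varphi')
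\end{align*}
for all $\varphi,\varphi'$. Taking $y'=g_Xy$, we get
\[
\Op(a_X)(\rho_0(y)\varphi,\rho_0(g_Xy)\varphi')=u(y)\,\Op(a_X)(\varphi,\varphi'),
\]
where $u(y)$ is the value of $\psi$ on a quadratic form in $y$. In particular $u(-y)=u(y)$. Since $g_X$ is symplectic and $\Op(a_X)\ne0$, the function $u$ is a character. As $\WW$ is $2$-divisible, $u=1$. By Schur's lemma and \eqref{test},
\[
\Op(a_X)(\varphi,\varphi')=(\omega(g_X)\varphi,\varphi').
\]
Now let $\varphi\in\omega^{K_r}$ and $2t-c\ge r$, and average over $X\in\varpi^{2t}\kk$. The average of $a_X$ is $1_{\varpi^{-t}\Omega}$.
\end{proof}

\subsection{Generation}

\begin{prop}\label{gen}
For every $r$ there is $R$, independent of $i$, such that eventually
\[
\omega_i^{K_r}\subset\sum_{h\in H_i}\omega_i(h)\,\omega_i^{[R]} .
\]
\end{prop}

\begin{proof}
We first partition $\Omega$. For $\alpha\in\CC$ and $w=\sum w_j\otimes v_j$, put $\alpha(w)=\min_j\alpha(v_j)$. By \eqref{omega}, there is $c_1$ such that the closed convex set
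\[
C_w=\{\alpha\in\CC\mid\alpha(w)\ge-c_1\}
\]
is nonempty for all $w\in\Omega$. Put $\MM_\alpha=\{y\in\WW\mid\alpha(y)\ge c_2\}$. If $c_2$ is large, then $w+\MM_\alpha\subset\Omega$ whenever $w\in\Omega$ and $\alpha\in C_w$. Indeed, by Lemma \ref{norms} and $H$-invariance we may assume that $|\alpha-\alpha_0|\le c$. Then $w$ is uniformly bounded, and so $q_X(w+y)-q_X(w)$ is uniformly small for $y\in\MM_\alpha$ and $X\in\kk$.

Take $\alpha=\mathrm{pr}(C_w)$ and $y\in\MM_\alpha$. If $d(\alpha,\beta)<c_2$, then $\beta(y)>0$, so that $\beta\in C_w$ if and only if $\beta\in C_{w+y}$. By \eqref{local}, $\mathrm{pr}(C_{w+y})=\alpha$. Therefore the cosets $w+\MM_{\mathrm{pr}(C_w)}$ partition $\Omega$. After scaling, $\varpi^{-t}\Omega$ is a disjoint union of cosets $Z=w+\MM$, for each of which there is $h\in H$ with
\[
w\in\varpi^{-t-c_3}h\LL,\qquad\varpi^{-t+c_3}h\LL\subset\MM\subset\varpi^{-t-c_3}h\LL .
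\]

Let $\perp$ denote the annihilator for $\psi(\sym{\,,})$. Fix $t$ so large that Lemma \ref{symbol} applies and that $\psi\circ B$ is trivial on $(\varpi^{-t+c_3}\LL)^\perp$ in both variables. Choose $R$ with $\varpi^R\LL\subset(\varpi^{-t-c_3}\LL)^\perp$. Since $B$ is $H$-invariant, $\rho$ restricts to a representation of each $\MM^\perp$. The function $1_Z$ is the average of $\psi_x(w)^{-1}\psi_x$ over $x\in\MM^\perp$. Hence
\[
\Op(1_Z)(\varphi,\varphi')=(P_Z\varphi,\varphi'),
\]
where $P_Z$ is the projection onto the space on which $\MM^\perp$ acts by $x\mapsto\psi(\sym{w,x})$. This space is fixed by $\rho(h\varpi^R\LL)$. As $\omega(h)\rho(x)\omega(h)^{-1}=\rho(hx)$, it lies in $\omega(h)\omega^{[R]}$.

Let $\varphi\in\omega^{K_r}$, and choose a lattice $\LL'$ such that $\rho(\LL')$ fixes $\varphi$. If $P_Z\varphi\ne0$, then $w\in(\LL'\cap\MM^\perp)^\perp=\LL'^\perp+\MM$. So $Z$ meets the compact set $\LL'^\perp\cap\varpi^{-t}\Omega$, and this happens for only finitely many $Z$. By Lemma \ref{symbol}, $\varphi$ equals the finite sum $\sum_ZP_Z\varphi$.
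\end{proof}

\section{Proof of main theorems}\label{s.pf}
In this section $F$ has positive characteristic, and an approximation is fixed. We use the transfer of vectors $\varphi\mapsto\varphi_i$ defined in \S\ref{ss.A2}.

\subsection{Matrix coefficients}\label{ss.coef}
The point of the next lemma is that one bound on $i$ works for infinitely many group elements. Let $\sA$ be the group of \S\ref{ss.lat} for $G\times H$.

\begin{lem}\label{coef}
Let $\varphi,\varphi'\in\omega$. For all large $i$, the equality $(\omega(a)\varphi,\varphi')=(\omega_i(a_i)\varphi_i,\varphi_i')$ holds for every $a\in\sA$.
\end{lem}

\begin{proof}
We realize $\omega$ on $\Sc(E^N)\otimes\omega_0$ in such a way that $\omega(a)$ is a scalar $\lambda(a)$ times a diagonal substitution in $E^N$, whose entries are monomials in $\varpi_E$ and $\bar\varpi_E$. If $E=F$, the Schr\"odinger model has this form, with $\omega_0=\C$.

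If $E\ne F$, let $X_W$ and $X_V$ be the spans of the vectors $b_j$ in $W$ and in $V$. Put $\mathbb{X}=(X_W\otimes V)\oplus(W_0\otimes X_V)$, and define $\mathbb{X}^*$ similarly from the $b_j^*$. Then $\WW=\mathbb{X}\oplus\mathbb{X}^*\oplus(W_0\otimes V_0)$. The form $B$ vanishes on $\mathbb{X}$ and on $\mathbb{X}^*$, and both are orthogonal to the last summand. So $\rho$ has the mixed model $\Sc(\mathbb{X})\otimes\omega_0$, where $\omega_0$ belongs to $W_0\otimes V_0$. The group $\sA$ preserves $B$ and the decomposition, and it is trivial on the last summand. By Schur's lemma $\omega(a)$ has the required form.

The operators $\rho(x)$ in these models are given by formulas which respect limits. So the transfer of vectors is the transfer of Schwartz functions tensored with that on $\omega_0$, up to a scalar of modulus $1$. By Lemma \ref{weilconv}, the characters $\lambda$ and $\lambda_i$ eventually agree on the finitely many generators of $\sA$, and hence everywhere.

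We are reduced to integrals $\int_Ef(ux)\overline{f'(x)}\,dx$, where $f,f'\in\Sc(E)$ are fixed and $u=\varpi_E^j(\bar\varpi_E/\varpi_E)^{j'}$. After the substitution $x\mapsto u^{-1}x$ if necessary, we may assume that $j\ge0$. Suppose that $f$ and $f'$ are functions on $\varpi_E^{-b}\oo_E/\varpi_E^b\oo_E$. Then the integral is a finite sum which depends only on $u$ modulo $\varpi_E^{2b}$. As soon as $\varpi_E$ and $\bar\varpi_E/\varpi_E$ match their lifts to that precision, so do all such $u$.
\end{proof}

\subsection{Comparison of Weil representations}\label{ss.bimod}

\begin{proof}[Proof of Theorem \ref{main4}]
(1) Write $\mathbf{G}=G\times H$ and $\mathbf{K}_r=K_r\times K_r^H$. Let $M(R)$ be the space of $\mathbf{K}_r$-fixed vectors in the $\mathbf{G}$-span of $\omega^{[R]}$, and define $M_i(R)$ in the same way. Take $R$ from Proposition \ref{gen}. Then eventually
\begin{equation}\label{all}
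M_i(R)=\omega_i^{\mathbf{K}_r}.
\end{equation}

Let $R'\ge R$. Choose $r_1\ge r$ such that $\mathbf{K}_{r_1}$ fixes $\omega^{[R']}$. Let $D$ be the span of the $\mathbf{K}_0$-translates of $\omega^{[R']}$; it is finite-dimensional. By Lemma \ref{weilconv}, the transfer $D\to D_i$ is eventually an isometry of representations of $\mathbf{K}_0/\mathbf{K}_{r_1}$. Apply Lemma \ref{coef} to a basis of $D$. By \eqref{cartan} and Proposition \ref{kaz}, for all large $i$ we have
\[
(\omega(f)\varphi,\varphi')=(\omega_i(\zeta_if)\varphi_i,\varphi_i')\qquad\text{for all }f\in\HH_{r_1}(\mathbf{G})\text{ and }\varphi,\varphi'\in D.
\]
Since $\zeta_i$ is a $*$-isomorphism, the rule
\[
\sum_k\omega(f_k)\varphi_k\longmapsto\sum_k\omega_i(\zeta_if_k)(\varphi_k)_i
\]
preserves norms. It is therefore a well-defined equivariant isometry from $\HH_{r_1}(\mathbf{G})D$ onto $\HH_{r_1}(\mathbf{G}_i)D_i$. Taking $\mathbf{K}_r$-invariants, we obtain an equivariant bijective isometry $M(R')\to M_i(R')$ which maps $M(R)$ onto $M_i(R)$.

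By \eqref{all}, $M_i(R)=M_i(R')$. Hence $M(R)=M(R')$. This holds for every $R'\ge R$, so $M(R)=\omega^{\mathbf{K}_r}$. The isometry for $R'=R$ proves (1).

(2) Choose $r'\ge r$ such that $K^H_{r'}$ fixes $\omega^{[R]}$; eventually it also fixes $\omega_i^{[R]}$. By Proposition \ref{gen}, the representation $\omega_i^{K_r}$ of $H_i$ is generated by the $K_r$-averages of vectors in $\omega_i^{[R]}$. So it lies in $\Rep_{r'}(H_i)$. Equivalently, for every $r''\geq r'$, the $\HH_{r''}(H_i)$-module $\omega_i^{K_r\times K^H_{r''}}$ is generated by its $K_{r'}^H$-fixed vectors. By (1) at level $r''$, the same holds over $F$.

(3) Since $\Rep_r(G)$ is a direct factor of the category of smooth representations,
\[
\Theta_j(\pi)=\mathrm{Tor}_j^{\HH_r(G)}\big((\pi^{K_r})^*,\omega^{K_r}\big),
\]
and likewise over $F_i$. By (2), these representations lie in $\Rep_{r'}$. Taking $K^H_{r'}$-invariants commutes with $\mathrm{Tor}$. So (1) at level $r'$ gives $\Theta_j(\pi)_i\cong\Theta_j(\pi_i)$. An equivalence of categories preserves cosocles, which gives the assertion for $\theta$.
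\end{proof}

\subsection{Correspondence of parameters}\label{ss.end}

\begin{proof}[Proof of Corollary \ref{cor} and Theorems \ref{main1}--\ref{main3}]
Fix $\pi$ and $V$. By Theorem \ref{main4}, an equivalence of categories eventually takes $\Theta(\pi)$ to $\Theta(\pi_i)$. This proves Corollary \ref{cor} (2). With Howe duality in characteristic $0$, it also shows that $\theta(\pi)$ is irreducible when $\Theta(\pi)\neq0$. By Theorem \ref{llc}, the $L$-parameters of $\pi_i$ and of $\theta(\pi_i)=\theta(\pi)_i$ are eventually the transfers of those of $\pi$ and $\theta(\pi)$. This proves Corollary \ref{cor} (1).

If $\pi$ is tempered, so is $\pi_i$ by Lemma \ref{reps}. Thus Theorems \ref{main1}--\ref{main3} hold for $\pi_i$, by \cite{AG}. Their statements involve finitely many multiplicities, values of $\eta$, root numbers, signs of spaces and values of characters at $-1$. By \S\ref{ss.del}, each of these is eventually the same for $\pi$ and $\pi_i$. The operations performed on last names commute with transfer. So does the passage from $\pi$ to $\pi_0$ in Theorem \ref{main3} (2), by Lemma \ref{reps}. Hence the nonvanishing criterion holds over $F$, and the asserted $L$-parameter of $\theta(\pi)$ has the same transfer as the true one. They are therefore equal.
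\end{proof}

\appendix
\section{Preparations on close local fields}\label{a.close}
We prove what is needed in the notation of \S\ref{ss.close}. The arguments for Hecke algebras and induced representations are adapted from \cite{Ka} and \cite{G1}.

\subsection{Groups and functions}
Every isometry $g$ of $W$ is a limit of isometries of $W_i$. Indeed, consider the map which sends $g\in\GL(W)$ to the pull-back of the form. Its differential is onto the space of quadratic, alternating or (skew-)Hermitian forms, by nondegeneracy and the separability of $E/F$. The differentials over $F_i$ therefore have uniformly bounded right inverses. Newton's method corrects any matrices converging to $g$ to isometries converging to $g$. Using coordinates on the big cell, we get the same assertion for parabolic subgroups and their unipotent radicals.

Conversely, a bounded sequence of isometries has a subsequence converging to an isometry. So, for fixed $r$, the cosets of $K_r$ in a fixed ball are eventually the same for $G$ and $G_i$. Hence a locally constant compactly supported function $f$, on a group or a vector space, has a transfer $f_i$. It has uniformly bounded support, and $f_i(x_i)=f(x)$ eventually whenever $x_i\to x$. We give $K_1$ and its intersections with unipotent radicals volume $1$, and we give corresponding lattices equal volumes. Any given integral, convolution or Fourier transform is a finite sum, and so eventually commutes with transfer.

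\subsection{Weil representations}\label{ss.A2}
The space $\omega^{[R]}$ is the unique irreducible representation of the operators $\rho(x)$, $x\in(\varpi^R\LL)^\perp$, on which $\varpi^R\LL$ acts trivially. These operators generate a finite Heisenberg group, which is eventually the same over $F_i$. So there are isometries $\omega^{[R]}\cong\omega_i^{[R]}$, unique up to scalars. Fixing them for one $R$ fixes them for all larger $R$. This defines the transfer $\varphi\mapsto\varphi_i$. In a Schr\"odinger model we take it to be the transfer of functions.

\begin{lem}\label{weilconv}
If $g_i\to g$ in $G\times H$ and $\varphi\in\omega$, then eventually $\omega_i(g_i)\varphi_i=(\omega(g)\varphi)_i$. If $K_r$ or $K_r^H$ fixes $\varphi$, then eventually it fixes $\varphi_i$.
\end{lem}

\begin{proof}
First consider a Schr\"odinger model. The action of an orthogonal group and the formulas \eqref{schr} respect limits. Here we use that a Weil index is the argument of $\int\psi(Q(x))\,dx$ over any sufficiently large lattice, and that ``sufficiently large'' is uniform in $i$. Every $g$ is a product of two elements of the big cell $n(b)m(a)wn(b')$, on which the coordinates $b,a,b'$ respect limits. The first assertion follows.

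For $\Mp(W)$, this argument shows that a convergent sequence in $\Sp(W_i)$ has, up to finitely many terms, exactly two lifts whose Weil operators converge. They are $\pm$ the products of the standard lifts of the generators, and so do not depend on $V$. We \emph{define} convergence in $\Mp(W)$ by these lifts. It respects products. The splitting over $K_1$ respects limits, because for a suitable line $V$ it fixes the characteristic function of $\oo^{n/2}$.

If $E\ne F$, apply the above to $W^\square$. For a unit vector $\varphi'$, the function $x\mapsto(\rho_i(x)\omega_i(g_i)\varphi_i,\varphi'_i)$ is eventually the transfer of a fixed $\Phi\in\Sc(\WW)$. By Schur orthogonality, for the self-dual measure,
\[
\omega_i(g_i)\varphi_i=\int\Phi_i(x)\rho_i(x)^{-1}\varphi_i'\,dx .
\]
This is the transfer of a fixed vector. The same argument applies to $H$.

In all cases the limit operators are those prescribed in \S\ref{ss.weil}. Being limits, they are unitary and satisfy the group law. They form a smooth representation by \eqref{schr} and the Iwahori factorization. Finally, if the last assertion failed, we could choose a convergent subsequence of elements which move $\varphi_i$. This would contradict the first assertion.
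\end{proof}

\subsection{Hecke algebras}\label{ss.A3}

\begin{proof}[Proof of Proposition \ref{kaz}]
Write $g\in G$ as a limit of elements $g_i$, and decompose $g_i$ by \eqref{cartan}. The factors are bounded, so a convergent subsequence proves \eqref{cartan} over $F$.

Over $F$ and over $F_i$, normality of $K_r$ and the Iwahori factorization give $\sT_{kak'}=\sT_k\sT_a\sT_{k'}$ and $\sT_{aa'}=\sT_a\sT_{a'}$ for $a,a'\in\sA^+$. So the Hecke algebras are generated by corresponding finite sets of elements. The algebra $\HH_r(G)$ is finitely presented, because it is finite over a finitely generated central subalgebra. Its finitely many relations eventually hold over $F_i$. This gives a surjective homomorphism $\zeta_i$ satisfying the stated formula.

Any given $f$ is a polynomial in the generators, so $\zeta_i(f)=f_i$ eventually. Applied to generators and their adjoints, this gives the compatibility for two levels and the compatibility with $*$. Next, $\sT_{kak'}(1)\ne0$ if and only if $a=1$ and $kk'\in K_r$. So $\zeta_i$ preserves the functional $f\mapsto f(1)$. Since $(f^**f)(1)>0$ for $f\ne0$, the map $\zeta_i$ is injective.
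\end{proof}

For an admissible $\pi\in\Rep_r(G)$, the compatibility of levels gives a transfer of vectors. It satisfies $(\pi(g)v)_i=\pi_i(g_i)v_i$ eventually whenever $g_i\to g$.

\subsection{Induced representations}

\begin{lem}\label{reps}
\begin{enumerate}
\item The transfer on $\Rep_r(G)$ and its inverse preserve supercuspidality, square-integrability and temperedness of irreducible representations.
\item For a given irreducible representation of a Levi subgroup, transfer eventually commutes with parabolic induction. In particular it respects Langlands quotients.
\item Let $G$ be nonmetaplectic, let $P$ have Levi subgroup $\GL_k(E)\times G(W')$, and let $\tau\otimes\pi$ be irreducible. In the compact picture, the intertwining operator $J_{\overline P|P}(s)$ on the $K_r$-fixed vectors of $\Ind_P^G(\tau|\det|_E^s\otimes\pi)$ is eventually the same rational function of $q_E^{-s}$ over $F$ and $F_i$. The same holds for the Plancherel measure.
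\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\zeta_i$ matches all double cosets of $K_r$. It matches their volumes, since the volume of $K_rgK_r$ is $(\sT_g^**\sT_g)(1)^{-1}$. It also matches the values on them of coefficients of $K_r$-fixed vectors. The three properties say that these coefficients are compactly supported, $L^2$, or $L^{2+\ep}$ for all $\ep>0$ (modulo the centre for general linear factors).

(2) Enlarge $r$ so that the inducing representation lies in $\Rep_r$. Restriction to $K_0$ eventually identifies the $K_r$-fixed vectors of the two induced representations. The action of $\sT_g$ is computed from finitely many Iwasawa decompositions, each of which is a limit. So the actions of the finitely many generators eventually agree. They agree for all unramified twists at once, since the twist enters only through the valuations of the Levi components.

(3) By (2), both operators intertwine the same two Hecke modules. For generic $s$, the space of such operators is one-dimensional, by the geometric lemma. So they are proportional. Let $f$ be a nonzero $K_r$-fixed vector supported on $PK_r=P(\overline N\cap K_r)$. Over both fields, $J_{\overline P|P}(s)f(1)=\vol(\overline N\cap K_r)f(1)$. Hence the operators are equal. The Plancherel measure is the inverse of the scalar $J_{P|\overline P}J_{\overline P|P}$.
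\end{proof}

\section{Local Langlands correspondence}\label{a.LLC}
We prove Theorem \ref{llc}. The plan is that of Ganapathy--Varma \cite{GV}. Their depth bounds, like those of Oi \cite{Oi}, require $p$ to be large. We replace them by coarser bounds valid for all $p$. We may use Theorem \ref{main4}, and Theorems \ref{main1}--\ref{main3} in characteristic $0$. Let $a(\phi)$ denote the Artin conductor. As before, constants and terms $O(1)$ are independent of $i$.

\subsection{Conductors and levels}

\begin{prop}\label{level}
Let $G=G(W)$ be nonmetaplectic. For every $C$ there is $r$ such that, eventually, every $\pi\in\Irr(G_i)$ whose last name has conductor at most $C$ lies in $\Rep_r(G_i)$.
\end{prop}

\begin{proof}
Let $\ord$ denote the order of vanishing at $q_E^{-s}=0$. Then $\ord\gamma(s,\phi,\psi_E)=a(\phi)+O(1)$. Embed $\pi$ in $\tau_1\times\dots\times\tau_k\rtimes\pi_0$, where the $\tau_j$ are supercuspidal and $\pi_0$ has compactly supported coefficients. Multiplicativity of $\gamma$-factors \cite{LR} and Desideratum \ref{des} (6) bound the conductors of the $\tau_j$ and of $\pi_0$. New vectors \cite{JPSS} bound the levels of the $\tau_j$. So we may assume that $\pi=\pi_0$. In particular, $G$ is not the split group $\Oo(2)$.

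For $f\in C_c^\infty(G_i)$ and $\mathrm{Re}(s)>0$, put
\[
D(s,f)=\int_{G_i}|\det(1-g)|_E^sf(g)\,dg .
\]

\emph{Step 1: the doubling method.} We use a formula of the kind found in \cite{RS}. Let $P\subset G(W_i^\square)$ be the stabilizer of the diagonal, and let $N$ be its unipotent radical. Put $w_0=(1,-1)$ and $d=(n+\epsilon_0)/2$. The elements of $N$ are given by
\[
n(X)(v,-v)=(v,-v)+(Xv,Xv),\qquad X^*=-X.
\]
For generic $X$, put $h=-(1+X)(1-X)^{-1}$. Then $(h,1)n(-X)w_0$ acts on the diagonal by $-(1+X)$. Also $1-h=2(1-X)^{-1}$. So $w_0n(X)\in P\cdot(h,1)$, and the determinant of the $P$-component on the diagonal has absolute value $|\det((1-h)/2)|_E$. In these Cayley coordinates, a Haar measure is $dh=|\det(1-X)|_E^{-2d}dX$.

Let $\Phi_f\in\Ind_P(|\det|_E^s)$ be the section supported on $P(G_i\times1)$ with $\Phi_f(g,1)=f(g)$. Let $M(s)\Phi(x)=\int_N\Phi(w_0nx)\,dn$. We obtain
\begin{equation}\label{kernel}
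M(s)\Phi_f(g,1)=c_i(s)\int_{G_i}|\det(1-h)|_E^{s-d}f(hg)\,dh,
\end{equation}
where $c_i(s)$ is a monomial in $q_E^{-s}$, independent of $f$.

For a coefficient $f_\pi$ of $\pi$, put $Z(\Phi,f_\pi)=\int\Phi(g,1)f_\pi(g)\,dg$. The functional equation of \cite{LR} reads
\[
Z(M(s)\Phi,f_\pi)=\pm c'_i(s)\,\gamma(s+\tfrac12,\pi,\psi_i)\,Z(\Phi,f_\pi),
\]
where the nonzero rational function $c_i'$ is independent of $\pi$. Suppose that $f_\pi(1)=1$, and take $\Phi=\Phi_f$ with $f$ the idempotent of a small compact open subgroup. By \eqref{kernel}, $D(s,f_\pi)\ne0$ and
\begin{equation}\label{ord}
\ord D(s,f_\pi)=a(\phi)+b_i+O(1),
\end{equation}
where $b_i$ is independent of $\pi$.

\emph{Step 2: $b_i$ is bounded above.} We claim that, for $f\in C_c^\infty(G)$, the function $D(s,f_i)$ is eventually independent of $i$. For every kind of space, the Lagrangians \eqref{lag} provide convergent Witt bases of $W_i^\square$. Let $M_1(s)$ be the intertwining operator defined by the Weyl element of these bases. It differs from $M(s)$ by a monomial. By \eqref{kernel},
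\[
D(s-d,f_i)=c_i''(s)\,M_1(s)\Phi_{f_i}(1)
\]
for a monomial $c_i''$ independent of $f$. The passage between an isometry and its graph respects limits, so $\Phi_{f_i}$ is the transfer of $\Phi_f$. By Lemma \ref{reps} (3), $M_1(s)\Phi_{f_i}(1)$ is eventually independent of $i$. Now let $f$ be the characteristic function of a small neighbourhood of some $g$ with $\det(1-g)\ne0$. Then $D(s-d,f_i)$ is eventually constant and nonzero. So $c_i''$ is eventually constant, and the claim follows.

The group $G$ has an irreducible representation with compactly supported coefficients, for example one of depth zero. Let $f$ be such a coefficient, with $f(1)=1$. Then $f_i$ is a coefficient of the transfer, by the proof of Lemma \ref{reps} (1). Conductors are nonnegative. So the claim and \eqref{ord} show that $b_i$ is bounded above.

\emph{Step 3: a fixed vector.} By \eqref{ord}, there is $k\le C+O(1)$ such that $f_\pi$ has nonzero integral over
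\[
Y=\{g\in G_i\mid v_E(\det(1-g))=k\}.
\]
This set is conjugation invariant, and it lies in the identity component or in its translate by $-1$. By the Selberg principle \cite[Theorem 29]{HC}, the orbital integrals of $f_\pi$ vanish at regular nonelliptic elements. By the Weyl integration formula, $f_\pi$ therefore has nonzero integral over the set $Y_c$ of compact elements of $Y$. In particular $k\ge0$.

Apply Lemma \ref{norms} to $W$. For $g\in Y_c$, the set $C_g$ of fixed points of $g$ in $\CC$ is closed and convex. It is nonempty by the Bruhat--Tits fixed point theorem. Put $\alpha=\mathrm{pr}(C_g)$ and
\[
U_\alpha=\{u\in G_i\mid\alpha((u-1)x)\ge\alpha(x)+k+1\text{ for all }x\}.
\]
Let $u\in U_\alpha$. Computing on the lattice $\{\alpha\ge0\}$, we see that $\det(1-gu)\equiv\det(1-g)$ modulo $\varpi_E^{k+1}$. So $gu\in Y_c$. Moreover $u$ fixes every norm at distance less than $\frac12$ from $\alpha$. By \eqref{local}, $\mathrm{pr}(C_{gu})=\alpha$.

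Thus $Y_c$ is a disjoint union of cosets $gU_\alpha$. The integral of $f_\pi$ over one of them is nonzero, so $\pi^{U_\alpha}\ne0$. By Lemma \ref{norms}, $U_\alpha$ contains a conjugate of $K_{k+1+2c}$.
\end{proof}

\subsection{Last names}

\begin{lem}\label{last}
Let $\pi\in\Irr(G)$ be tempered. There is a last name $\phi$ for $G$ such that $\pi_i$ eventually has last name $\phi_i$.
\end{lem}

\begin{proof}
The metaplectic case reduces to the odd orthogonal case, by Desideratum \ref{des} (3) and Theorem \ref{main4}. So let $G$ be nonmetaplectic, and let $\phi^{(i)}$ be the last name of $\pi_i$. It is tempered.

Let $\phi^{(i)}_{\one}$ be the last name of the trivial representation. Its restriction to the Weil group is a sum of characters $|\cdot|^j$ with $|j|\le n$, together with the discriminant character if $G$ is even orthogonal. So its conductor is bounded. By Desideratum \ref{des} (4) and Lemma \ref{reps} (3), the function
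\[
\frac{\Gamma(s,\one,\phi^{(i)})}{\Gamma(s,\one,\phi_{\one}^{(i)})}=\frac{\mu(|\cdot|^s\otimes\pi_i)}{\mu(|\cdot|^s\otimes\one)}
\]
is eventually independent of $i$. At a fixed large real $s$, all the $L$-factors in it are bounded above and below in absolute value. The $\ep$-factors contribute $q_E^{a(\phi^{(i)})-a(\phi_{\one}^{(i)})}$. Hence $a(\phi^{(i)})$ is bounded. So $\phi^{(i)}$ is the transfer of a tempered last name $\phi[i]$ for $G$ which is trivial on a fixed ramification subgroup.

Up to unramified twist, only finitely many irreducible representations $\phi'$ of $W_E$ have dimension at most $n+1$ and are trivial on that subgroup. This follows from the LLC for general linear groups and the finiteness of the number of blocks of a given level. Take each such $\phi'$ unitary. By Desideratum \ref{des} (4), Lemma \ref{reps} (3) and \S\ref{ss.del}, the zeros and poles of $\Gamma(s,\phi',\phi[i])$ are eventually independent of $i$. This holds for all unramified twists at once, since twisting translates $s$.

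For $b\ge1$, the order of the pole at $s=(b+1)/2$ is the multiplicity of $\phi'\otimes S_b$ in $\phi[i]$ minus that of $\phi'\otimes S_{b+2}$. These differences determine $\phi[i]$, which is therefore eventually constant.
\end{proof}

\subsection{First names}\label{ss.first}

\begin{lem}\label{first}
Let $\pi\in\Irr(G)$. The $L$-parameter of $\pi_i$ is eventually the transfer of a fixed $L$-parameter for $G$.
\end{lem}

\begin{proof}
Central signs are clearly preserved. By Lemma \ref{reps} (2) and Desideratum \ref{des} (2), we may assume that $\pi$ is tempered. Take $\phi$ from Lemma \ref{last}. The first names $\eta^{(i)}$ of the $\pi_i$ are characters of the same finite group $A_\phi$.

First let $G$, $a$ and $\tau$ be as in Desideratum \ref{des} (5); for $\Oo(W)=\SO(W)\times\{\pm1\}$ we restrict to $\SO(W)$. Up to a positive scalar, the normalized self-intertwining operator is the value at $s=0$ of
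\[
r(s)^{-1}\,\mathcal{A}\circ J(\widetilde w,s)
\]
(see \cite[\S2.3]{Ar}, \cite[\S3.3]{Mo} and \cite[\S2.4]{At}). The ingredients are as follows.
\begin{itemize}
\item $J(\widetilde w,s)$ is the standard operator for the Weyl representative $\widetilde w$ defined by a pinning. We use the standard pinnings of our Witt bases. Together with $\psi$, they give the Whittaker datum of \cite{AG} for symplectic groups; the other two families have only one Whittaker datum. The matrices $\widetilde w_i$ converge.
\item $r(s)$ is a product of powers of a $\lambda$-factor and of $L$- and $\ep$-factors of $\phi^a\otimes\phi^\vee$ and $\mathrm{R}\circ\phi^a$.
\item $\mathcal{A}$ intertwines $\tau$ with its conjugate by $\widetilde w$, and is normalized to preserve a Whittaker functional.
\end{itemize}
The same definition makes sense over $F$. The first two ingredients eventually commute with transfer, by Lemma \ref{reps} (3) and \S\ref{ss.del}.

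Conjugation by $\widetilde w$ preserves the congruence subgroups of $\GL_k(E)$ and eventually commutes with $\zeta_i$. So $\mathcal{A}$ transfers to an intertwining operator $\mathcal{A}_i$. We check its normalization. Let $\ell_i$ be a nonzero Whittaker functional on $\tau_i$. The conductor of $\tau_i$ is bounded, and $\ell_i$ is nonzero on a translate of the new vector by a bounded diagonal matrix \cite{JPSS}. So $\ell_i$ is nonzero on $\tau_i^{K_r}$ for some fixed $r$. For $v\in\tau^{K_r}$, uniqueness of Whittaker functionals shows that $\mathcal{A}v-v$ is a finite sum of vectors $\tau(u)v'-\psi_U(u)v'$, where $\psi_U$ is the generic character. This identity transfers. Hence eventually $\ell_i\circ\mathcal{A}_i=\ell_i$ on $\tau_i^{K_r}$, and so $\mathcal{A}_i$ is normalized.

It follows that $\eta^{(i)}(a)$ is eventually the sign of the operator over $F$. The elements $a$ allowed here generate $A_\phi$ together with $z_\phi$. So $\eta^{(i)}$ is eventually constant for these three families.

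We treat the remaining groups in the following order, lifting each to a family already treated:
\begin{itemize}
\item even orthogonal groups, lifted to symplectic groups;
\item unitary groups, lifted to odd unitary groups of sign $+$;
\item metaplectic groups, lifted to odd orthogonal groups of sign $+$;
\item odd orthogonal groups, lifted to metaplectic groups.
\end{itemize}
Take $V$ in the stable range, so that all lifts over $F_i$ are nonzero. By Theorem \ref{main4}, $\theta(\pi_i)=\theta(\pi)_i$. So the $L$-parameter of $\theta(\pi_i)$ is eventually the transfer of a fixed one. Suppose that $\eta$ and $\eta'$ both occur infinitely often among the $\eta^{(i)}$. The formulas in Theorems \ref{main1}--\ref{main3} hold over $F_i$, and as operations on parameters they commute with transfer, by \S\ref{ss.del}. Hence, for large $i$, the representations with $L$-parameters $(\phi_i,\eta)$ and $(\phi_i,\eta')$ have the same nonzero theta lift. Howe duality gives $\eta=\eta'$.
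\end{proof}

\subsection{Bijectivity}

\begin{proof}[Proof of Theorem \ref{llc}]
Lemma \ref{first} attaches an $L$-parameter to $\pi$. Two approximations can be interlaced to form a third, so the result is independent of the approximation. If $\pi$ and $\pi'$ have the same $L$-parameter, then $\pi_i\cong\pi_i'$ eventually, and so $\pi\cong\pi'$.

Properties (1)--(4) follow from those over $F_i$ by Lemma \ref{reps}, \S\ref{ss.del} and Theorem \ref{main4}. In (2), every parameter listed does occur, because the constituents of the induced representations over $F$ and $F_i$ correspond bijectively. Property (5) was shown in the proof of Lemma \ref{first}.

It remains to prove surjectivity. First let $G$ be nonmetaplectic. By (2), it suffices to treat a parameter $(\phi,\eta)$ of square-integrable type. The representation of $G_i$ with parameter $(\phi_i,\eta)$ is square-integrable. By Proposition \ref{level}, it lies in $\Rep_r(G_i)$ for a fixed $r$. So it is the transfer of a square-integrable representation $\pi[i]\in\Rep_r(G)$. There are only finitely many of these, by \cite[VIII.1.2]{W2}. One of them occurs for infinitely many $i$, and its $L$-parameter is $(\phi,\eta)$.

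Finally, let $(\phi,\eta)$ be a parameter for $\Mp(W)$. By the case just treated, it belongs to two representations of an orthogonal group in $n+1$ variables of discriminant $1$, which differ by their central signs. Apply Theorem \ref{main4} with the orthogonal group as the first member, and Desideratum \ref{des} (3) over $F_i$. One of the two representations has a nonzero lift to $\Mp(W)$, and this lift has $L$-parameter $(\phi,\eta)$.
\end{proof}

The proofs of Lemmas \ref{last} and \ref{first} also describe the parametrization without reference to close fields. Last names are determined by properties (2)--(4). First names are determined by (5) for three families of groups, and by Theorems \ref{main2} and \ref{main3} for the others.

\end{document}
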